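\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{framed}
\usepackage[colorlinks]{hyperref}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ot}{\widetilde{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{One Hopset Suffices:\\ A Short Reduction from Hopsets to Distance Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hopset adds edges to a graph so that near-shortest paths need few hops. A distance preserver deletes edges while keeping the distances between given pairs. Kogan and Parter [FOCS 2022] gave a black-box reduction from the first object to the second. It builds a hierarchy of $\Theta(\log\log n)$ hopsets with tuned hopbounds and converts it into an intermediate structure called a missing spanner. We give a proof that needs neither the hierarchy nor missing spanners.
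\begin{itemize}
\item Any \textbf{single} $(\beta,\eps)$-hopset $H$ of a weighted directed graph, with $\eps\le 1/3$, yields a preserver for $p$ pairs with at most $(2\beta+1)(p+|H|)$ edges and stretch $e^{O(\eps\log n)}$. The construction splits every demand pair and every hopset edge at its midpoint, and routes both halves through $H$ itself.
\item The Kogan--Parter theorem follows by taking $|H|\approx p$. That is, $(\beta,\eps)$-hopsets of size $\Ot_\eps(n^2/\beta^a)$ for $\beta\le n^b$ give $(1+\eps)$-preservers of size $\Ot_\eps(np^{1-1/k}+n^{2/a}p^{1-1/a})$, where $k=(2-ab)/(1-b)$.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Hopsets vs.\ Distance Preservers}

We revisit the connection between two ways of simplifying the shortest paths of a graph, and begin by recalling both.

\smallskip
\noindent\textbf{Hopsets.} Hopsets were defined by Cohen \cite{Coh00} and are implicit in the work of Ullman and Yannakakis \cite{UY91}.

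\begin{defn}[$(\beta,\eps)$-Hopset]\label{def:hopset}
Let $H$ be a set of additional edges for a graph $G$, where $(u,v)\in H$ has weight $\dist_G(u,v)$. It is a \emph{$(\beta,\eps)$-hopset} if, whenever $u$ reaches $v$ in $G$, some $u$-$v$ path in $G\cup H$ has at most $\beta$ edges and length at most $(1+\eps)\dist_G(u,v)$. We call $\beta$ the \emph{hopbound} and $\eps$ the \emph{accuracy}.
\end{defn}

In directed graphs, vertex sampling gives exact hopsets with $\Ot(n^2/\beta^2)$ edges \cite{UY91}. Kogan and Parter \cite{KP22a} obtained $(\beta,\eps)$-hopsets with $\Ot_\eps(n^2/\beta^3)$ edges for $\beta\le n^{1/4}$, and Bernstein and Wein \cite{BW23} extended this bound to $\beta\le n^{1/3}$.

\smallskip
\noindent\textbf{Distance Preservers.} Pairwise preservers go back to Coppersmith and Elkin \cite{CE06}. Unlike hopsets, they may use only edges of the input graph.

\begin{defn}[$\alpha$-Preserver]
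A subgraph $G^*\subseteq G$ is an \emph{$\alpha$-preserver} for a set $P\subseteq V\times V$ of demand pairs if $\dist_{G^*}(u,v)\le\alpha\cdot\dist_G(u,v)$ for all $(u,v)\in P$. We call $\alpha$ the \emph{stretch}.
\end{defn}

\noindent\textbf{The Known Connection.} Kogan and Parter \cite{KP22} showed how to turn a hopset algorithm into a preserver algorithm. They compute $\Theta(\log\log n)$ hopsets with decreasing hopbounds and implement the edges of each by paths through the previous one. The result is a \emph{missing spanner}, a subgraph containing all but a few edges of a near-shortest path for every pair (see also \cite{KP25}). The hopbounds are chosen to balance the costs of the levels, in one phase for few demand pairs and in two phases for many. The hierarchy is retained in the distance oracles of Neiman and Shabat \cite{NS24b} and in the recent fast directed preservers of Bals et al.\ \cite{BDHNR26}.

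Two other approaches are known in more special settings. For undirected graphs, Elkin and Shabat \cite{ES23} construct particular hopsets whose edges can all be implemented in a small subgraph, called a \emph{support}, and derive preservers from them. For exact distances and for reachability, Bodwin, Hoppenworth and Trabelsi \cite{BHT23} transfer preserver lower bounds to hopsets and shortcut sets by means of extremal path systems.

\subsection{New Results}

Following \cite{KP22}, the notation $\Ot_\eps(\cdot)$ hides factors polynomial in $1/\eps$, $\log n$ and $\log W$, where the weights are integers in $[1,W]$. We give a new proof of their main theorem.

\begin{thm}[\textbf{Directed Hopsets $\to$ Preservers} {\cite[Theorem 1.1]{KP22}}]\label{thm:main}
Fix $a>1$ and $0\le b<\min\{1,1/(a-1)\}$, and let $k=(2-ab)/(1-b)$. Suppose that an algorithm $\cA$, given any $n$-vertex weighted directed graph, any $\eps\in(0,1)$ and any $1\le\beta\le n^b$, returns a $(\beta,\eps)$-hopset with $\Ot_\eps(n^2/\beta^a)$ edges. Then for every $n$-vertex weighted directed graph, every set of $p$ demand pairs and every $\eps\in(0,1)$, one can compute a $(1+\eps)$-preserver with
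\[
\Ot_\eps\big(n\,p^{1-1/k}+n^{2/a}\,p^{1-1/a}\big)
\]
edges.
\end{thm}

The stretch is written in \cite{KP22} as $1+O(\eps\log\log n)$, which the form above implies. Our reduction calls $\cA$ once and otherwise runs in deterministic polynomial time. It rests on the following statement about one graph and one hopset, which to our knowledge is new. Throughout, $\lambda=\lceil\log_{3/2}n\rceil+3$.

\begin{thm}[\textbf{One Hopset $\to$ Preservers}]\label{thm:one}
Let $G$ be an $n$-vertex directed or undirected graph with positive weights, and let $H$ be a $(\beta,\eps)$-hopset of $G$ with $0\le\eps\le1/3$. For every set $P$ of $p$ pairs, one can compute in polynomial time an $e^{\eps\lambda}$-preserver for $P$ with at most $(2\beta+1)(p+|H|)$ edges.
\end{thm}

Nothing is assumed about how $H$ was built, about hopsets of other sizes, or about the magnitude of the weights.

\subsection{Technical Overview}

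Routing the demand pairs through $G\cup H$ uses at most $p\beta$ edges of $G$. The whole difficulty is that the routes also use edges of $H$, which must in turn be implemented inside $G$. Routing these through $G\cup H$ looks circular, since the best route for a hopset edge is the edge itself. The hierarchy of \cite{KP22} avoids the circle by moving to a different hopset.

\smallskip
\noindent\textbf{A Hopset Can Implement Its Own Edges.} We keep the same hopset and force each route through the middle of a shortest path. The hopset is then applied only to the two halves, so every hopset edge on the route is lighter, by a constant factor, than the edge being implemented. Repeated substitution therefore ends with a walk in $G$, and only the first $O(\log n)$ rounds contribute significantly to its length. There is just one route for each element of $P\cup H$, so the size bound is immediate. To deduce Theorem~\ref{thm:main}, we take a hopset with about $p$ edges.

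\smallskip
\noindent\textbf{Origins of the Ideas.} Halving a path in order to use hopset edges of a smaller distance scale is a standard device in the \emph{construction} of hopsets \cite{Coh00,EN16}. In particular, the path-reporting hopsets of Elkin and Neiman \cite{EN16} are built scale by scale, so that each edge comes with a path through lower scales. Our observation is that an \emph{arbitrary} hopset can be given this structure after the fact. In the language of \cite{ES23}, every hopset with $\eps\le 1/3$ has an approximate support with at most $(2\beta+1)|H|$ edges. The certified shortcuts of Haeupler, Roeyskoe and Zhang \cite{HRZ26} are a related notion, and the induction on topological order in Observation~\ref{obs:reach} also appears there. The only ingredient we take from the proof in \cite{KP22} is their landmark construction of small hopsets, in the style of \cite{UY91}. We prove it in full as Lemma~\ref{lem:size}.

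\smallskip
\noindent\textbf{A Concluding Remark.} Both proofs run $\cA$ with an accuracy finer than the target error: by a factor of $\Theta(\log\log n)$ in \cite{KP22}, and by a factor of $\Theta(\log n)$ here. The notation $\Ot_\eps$ absorbs either cost, although our hidden polylogarithmic factor may be larger. The difference does matter for an algorithm that works at one prescribed accuracy only. Appendix~\ref{app:fixed} recovers the $\log\log n$ bound in that setting in a few lines. It is not used in the proof of Theorem~\ref{thm:main}.

\subsection{Preliminaries}

Graphs have $n\ge2$ vertices and positive weights. The \emph{length} of a walk is its total weight. An edge of $H$ is regarded as distinct from any parallel edge of $G$. Hopbounds may be real numbers; rounding them down to integers changes our bounds by constant factors. We discard demand pairs and hopset edges $(u,v)$ for which $\dist_G(u,v)$ is $0$ or $\infty$, and assume $1\le p\le n^2$. The paths promised by Definition~\ref{def:hopset} can be found in polynomial time by the Bellman--Ford algorithm.

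\section{The Key Reduction: One Hopset $\to$ Preservers}\label{sec:key}

This section proves Theorem~\ref{thm:one}. Call the elements of $P\cup H$ \emph{links}, and view a link $(u,v)$ as an artificial edge of weight $\dist_G(u,v)$.

\begin{framed}
\noindent\textbf{Algorithm $\mathsf{MidpointRouting}$}

\smallskip
\noindent\textbf{Input:} A graph $G$, a $(\beta,\eps)$-hopset $H$ with $\eps\le1/3$, and demand pairs $P$.
\begin{enumerate}
\item For every link $(u,v)$, of weight $w$:
\begin{enumerate}
\item On a shortest $u$-$v$ path in $G$, let $x$ be the last vertex with $\dist_G(u,x)\le w/2$, and let $y$ be the next vertex. Then $\dist_G(y,v)<w/2$.
\item Take a $u$-$x$ path and a $y$-$v$ path in $G\cup H$ as in Definition~\ref{def:hopset}. Join them by the edge $(x,y)$ of $G$, and call this walk the \emph{route} of $(u,v)$.
\end{enumerate}
\item Return the subgraph $G^*$ formed by all edges of $G$ that lie on some route.
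\end{enumerate}
\end{framed}

Each route has at most $2\beta+1$ edges, so $G^*$ has at most $(2\beta+1)(p+|H|)$ edges. For the stretch, note two properties of the route of a link of weight $w$.
\begin{itemize}
\item[(R1)] Its length is at most $(1+\eps)w$.
\item[(R2)] Every link on it has weight at most $\frac23w$, because it lies on one of the two halves, and each half has length at most $(1+\eps)w/2\le\frac23w$.
\end{itemize}

\begin{lem}\label{lem:stretch}
Every link $(s,t)$ satisfies $\dist_{G^*}(s,t)\le e^{\eps\lambda}\cdot\dist_G(s,t)$.
\end{lem}

\begin{proof}
Let $d=\dist_G(s,t)$. For $j\ge0$, let $G_j$ consist of $G^*$ and all links of weight at most $(2/3)^jd$, and let $d_j=\dist_{G_j}(s,t)$. No link is shorter than the distance between its ends, so $d_j\ge d$. Moreover $d_0=d$, since $G_0$ contains the link $(s,t)$, and $G_j=G^*$ for large $j$.

Take a shortest $s$-$t$ path in $G_j$. It has fewer than $n$ edges, so its links have total weight at most $\min\{d_j,\,n(2/3)^jd\}$. Replace each of these links by its route. By (R2) the result is a walk in $G_{j+1}$, and by (R1) together with $d\le d_j$,
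\[
d_{j+1}\le d_j\cdot\big(1+\eps\min\{1,\,n(2/3)^j\}\big).
\]
Since $\sum_{j\ge0}\min\{1,n(2/3)^j\}\le\lceil\log_{3/2}n\rceil+3=\lambda$, every $d_j$ is at most $e^{\eps\lambda}d$.
\end{proof}

Theorem~\ref{thm:one} follows. In an undirected graph the argument is the same, with links and their routes traversed in either direction.

\section{Distance Preservers for Directed Graphs}\label{sec:directed}

It remains to obtain from $\cA$ a hopset with about $p$ edges. The condition on $b$ gives $2-ab>1-b>0$, and hence $k>1$. We run $\cA$ only on graphs with $N\le n$ vertices and weights at most $nW$. At accuracy $\delta$ its output therefore has at most $KN^2/\beta^a$ edges, for some $K=(\log(nW)/\delta)^{O(1)}\ge1$. For $h>0$, define
\[
B(h)=n/h^{1/k}+(n^2/h)^{1/a}.
\]

\begin{lem}[A Hopset of Prescribed Size; cf.\ {\cite[Lemma 3.1]{KP22}}]\label{lem:size}
For every real $1\le h\le n^2$, one call to $\cA$ at accuracy $\delta$ yields an $(O(B(h)\log n),\delta)$-hopset of $G$ with at most $4Kh$ edges.
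\end{lem}

\begin{proof}
If $h\ge n^{2-ab}$, run $\cA$ on $G$ with $\beta=(n^2/h)^{1/a}$, which lies in $[1,n^b]$. Otherwise, set
\[
N=\lceil h^{1/(2-ab)}\rceil\le n\qquad\text{and}\qquad D=\lceil 3(n/N)\ln n\rceil .
\]
Fix a shortest path for every reachable pair. These paths contain fewer than $n^3$ \emph{windows}, meaning sets of $D$ consecutive vertices. Greedily choose a set $L$ of $N$ \emph{landmarks}, each time taking a new vertex that lies in the most windows not yet hit. By averaging, each choice hits at least a $D/n$ fraction of the remaining windows. Since $n^3e^{-DN/n}\le1$, the set $L$ hits them all.

Cut the fixed paths at the landmarks. Every piece is a shortest path with at most $D$ edges. Let $G_L$ be the graph on $L$ that has, for each piece running between two landmarks, an edge of the same length. Distances in $G_L$ equal the corresponding distances in $G$. Run $\cA$ on $G_L$ with hopbound $N^b$. The output $H$ has at most $KN^{2-ab}\le4Kh$ edges.

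Now consider any fixed path. If it has no landmark, it has fewer than $D$ edges. Otherwise, replace the part between its first and last landmarks by a path in $G_L\cup H$ that has at most $N^b$ edges and is longer by a factor of at most $1+\delta$. Expand each edge of $G_L$ back into its piece. The resulting walk in $G\cup H$ has at most
\[
(N^b+2)D=O(n\log n/N^{1-b})=O(n\log n/h^{1/k})
\]
edges, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:size} with $h=p$ and $\delta=\eps/(2\lambda)\le1/3$, so that $K=\Ot_\eps(1)$. Then apply Theorem~\ref{thm:one} to the resulting hopset. The stretch is $e^{\eps/2}\le1+\eps$, and the number of edges is
\[
O\big(B(p)\log n\big)\cdot(p+4Kp)=\Ot_\eps\big(n\,p^{1-1/k}+n^{2/a}\,p^{1-1/a}\big).\qedhere
\]
\end{proof}

If $\cA$ returns exact hopsets, the same proof with $\delta=0$ gives exact preservers.

\smallskip
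\noindent\textbf{Reachability Preservers.} Theorem~\ref{thm:main} is also applied in \cite{KP22} to \emph{$\beta$-shortcuts}, that is, hopsets with no requirement on lengths. The same routing works, with a topological order in place of distance.

\begin{obs}\label{obs:reach}
Given a $\beta$-shortcut $H$ of a directed graph, one can compute a subgraph with at most $(2\beta+1)(p+|H|)+2n$ edges that preserves reachability for $p$ given pairs.
\end{obs}

\begin{proof}
Keep an in-tree and an out-tree with a common root in every strongly connected component. Number the components in topological order, and let the \emph{span} of a link be the difference between the numbers of its ends. The trees connect all links of span $0$. For any other link $(u,v)$, let $(x,y)$ be an edge of a $u$-$v$ path in $G$ that joins two different components. Form a route through $(x,y)$ as before, and keep its edges in $G$. Every link on this route has smaller span than $(u,v)$, so by induction all links are connected.
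\end{proof}

Lemma~\ref{lem:size} holds for shortcuts by ignoring lengths, and $n\le np^{1-1/k}$. Hence Theorem~\ref{thm:main} holds for shortcuts and reachability preservers as well.

\smallskip
\noindent\textbf{Additional Implications.} The following known results are now immediate.
\begin{enumerate}
\item \emph{Directed preservers.} The hopsets of \cite{KP22a} have $(a,b)=(3,1/4)$ and give $(1+\eps)$-preservers with $\Ot_\eps(np^{2/5}+(np)^{2/3})$ edges, as in \cite{KP22}. Those of \cite{BW23} have $(a,b)=(3,1/3)$ and give $\Ot_\eps(np^{1/3}+(np)^{2/3})$ edges, as in \cite{BW23}.

\item \emph{Undirected preservers.} For every integer $\kappa\ge1$ and $\delta\in(0,1)$, every weighted undirected graph has an $(O(\kappa/\delta)^\kappa,\delta)$-hopset with $O(n^{1+1/(2^{\kappa+1}-1)})$ edges \cite{EN19,HP19}. Take $\kappa=\lceil\log_2\log_2n\rceil$ and $\delta=\eps/(2\lambda)$. For fixed $\eps$, Theorem~\ref{thm:one} alone gives $(1+\eps)$-preservers with $n^{o(1)}(n+p)$ edges. This is \cite[Theorem 1.3]{KP22}, which was later sharpened in \cite{ES23}.

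\item \emph{Hopset lower bounds.} There are weighted undirected graphs with $n$ demand pairs whose exact preservers need $\Omega(n^{4/3})$ edges \cite{CE06}. By Theorem~\ref{thm:one} with $\eps=0$, exact hopsets with $O(n)$ edges have $\beta=\Omega(n^{1/3})$ on these same graphs. This recovers the lower bound of \cite{KP22}, since improved to $\widetilde\Omega(\sqrt n)$ by Bodwin and Hoppenworth \cite{BH23}.
\end{enumerate}

\appendix

\section{Algorithms with a Prescribed Accuracy}\label{app:fixed}

Suppose that $\cA$ can be run only at one accuracy $\eps\ge0$, with $K$ as in Section~\ref{sec:directed}. The stretch $(1+\eps)^{O(\log\log n)}$ of \cite{KP22} can still be obtained from Lemma~\ref{lem:size}. The argument below does use their idea of a hierarchy, but starts from the demand pairs, which removes the missing spanners and the second phase. Treating hopset edges as new demand pairs appears for a single level in \cite{NS23}.

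\begin{prop}
Calling $\cA$ only at accuracy $\eps$, one can compute a $(1+\eps)^{\ell}$-preserver for $P$ with $O(\ell K\log n\cdot pB(p))$ edges, where $\ell=O(\log\log n)$. In particular, the stretch is $1+O(\eps\log\log n)$ when $\eps\le1/\ell$.
\end{prop}

\begin{proof}
Let $c=\min\{a,k\}>1$ and $h_i=2p/2^{c^i}$, so that $h_0=p$. Let $\ell=O(\log\log n)$ be the first index with $h_\ell<1$. Put $H_0=P$ and $H_\ell=\emptyset$, and for $0<i<\ell$ let $H_i$ be the hopset of Lemma~\ref{lem:size} with $h=h_i$. Then $|H_i|\le4Kh_i$ for all $i$. For $1\le i\le\ell$, the set $H_i$ is an $(O(B(h_i)\log n),\eps)$-hopset; for $i=\ell$ this holds because $B(h_\ell)>n$.

For each $i<\ell$ and each pair in $H_i$, take a path in $G\cup H_{i+1}$ as in Definition~\ref{def:hopset} and keep its edges in $G$. By downward induction on $i$, the pairs of $H_i$ have stretch at most $(1+\eps)^{\ell-i}$ in the resulting subgraph. Finally,
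\[
B(h_{i+1})\le(p/h_{i+1})^{1/c}B(p)\le2^{c^i}B(p),
\]
so level $i$ contributes $O(Kh_i\cdot B(h_{i+1})\log n)=O(K\log n\cdot pB(p))$ edges.
\end{proof}

\end{document}
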